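\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,bm,thm-restate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dist}{\mathcal{B}}
\newcommand{\Fact}{\widetilde{\mathcal{B}}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

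\title[Brieskorn's question on distinguished bases]{Reflection factorizations of the monodromy:\\ Brieskorn's question on distinguished bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflections in a distinguished basis of vanishing cycles of an isolated hypersurface singularity multiply to the classical monodromy. Brieskorn asked whether every basis of vanishing cycles with this product is distinguished. We show that the answer is no. It is negative for the bimodal singularity $E_{20}$, for every singularity of corank at least five, and for all non-simple quasi-homogeneous singularities outside finitely many $\mu$-constant classes. We refactor a prefix of a factorization of the monodromy, as in the theory of parabolic quasi-Coxeter elements, and we detect the change with a two-valued invariant of the Hurwitz action. For a sum of eight cubes, quasi-Coxeter elements of types $D_6$ and $E_8$ give infinitely many Hurwitz orbits.
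\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a simply laced Weyl group, any two reduced reflection factorizations of a Coxeter element are related by Hurwitz moves. Deligne \cite{Del} proved this in 1974. His theorem describes the distinguished bases of a simple singularity, which are defined by systems of paths, purely in terms of its root system and its monodromy.

The same description can be proposed for any germ $f\colon(\CC^{n+1},0)\to(\CC,0)$ with an isolated critical point. After adding squares of new variables we may assume that $4\mid n$. The Milnor lattice $M(f)\cong\ZZ^\mu$ then has a symmetric intersection form, and every member $\delta$ of the set $\Delta(f)$ of vanishing cycles has $(\delta,\delta)=2$. The reflections $s_\delta(x)=x-(x,\delta)\delta$ generate the monodromy group $\Gamma(f)$. Let $h$ be the classical monodromy. The set $\Dist(f)$ of distinguished bases is contained in
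\[
\Fact(f):=\big\{(\delta_1,\ldots,\delta_\mu)\in\Delta(f)^\mu \colon\ \ZZ\delta_1+\cdots+\ZZ\delta_\mu=M(f),\ \ s_{\delta_1}\cdots s_{\delta_\mu}=h\big\}.
\]
The set $\Fact(f)$ is preserved by sign changes and by the \defn{Hurwitz moves}
\begin{equation}\label{eq:hurwitz}
(\ldots,\delta_i,\delta_{i+1},\ldots)\longmapsto(\ldots,\delta_{i+1},s_{\delta_{i+1}}(\delta_i),\ldots).
\end{equation}
By an \defn{orbit} we always mean an orbit of the group that these operations generate. The set $\Dist(f)$ is one orbit.

\begin{question}[Brieskorn; see \cite{Bri83,Bri88} and the survey \cite{Ebe19}]\label{q:brieskorn}
Is $\Dist(f)=\Fact(f)$ for every isolated hypersurface singularity $f$?
\end{question}

Deligne's theorem gives the equality for the simple singularities (see also Voigt \cite{Voi}). Kluitmann \cite{Klu} proved it for the simple elliptic ones, and Baumeister, Wegener and Yahiatene \cite{BWY} treated the hyperbolic ones. As far as we know, no other case had been decided. We answer Question~\ref{q:brieskorn} in the negative.

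\subsection{Counterexamples}

The equality fails for six explicit germs and for everything that deforms to one of them. (Adjacency is recalled in \S\ref{sec:milnor}.)

\begin{restatable*}{theorem}{mainthm}\label{thm:main}
Suppose that $f$ is equal or adjacent to one of
\[
z_1^3+z_2^{11},\quad z_1^4+z_2^8,\quad z_1^6+z_2^6,\quad z_1^3+z_2^3+z_3^6,\quad z_1^4+z_2^4+z_3^4,\quad z_1^3+z_2^3+z_3^3+z_4^4.
\]
Then $\Dist(f)\neq\Fact(f)$. More precisely, $\Fact(f)$ contains a basis in which the Seifert form is triangular and which is not distinguished.
\end{restatable*}

The first germ is the singularity $E_{20}$, of modality two; the known positive cases have modality at most one. The theorem leaves only a narrow range in which the equality can hold.

\begin{restatable*}{corollary}{maincor}\label{cor:main}
Let $f$ be an isolated singularity in $r$ variables, of multiplicity $m\geq3$. Then $\Dist(f)\neq\Fact(f)$ in each of the following cases.
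\begin{enumerate}
\item[(i)] We have $(r-1)(m-2)\geq4$. This covers every singularity of corank at least five.
\item[(ii)] The germ $f$ is quasi-homogeneous of degree $1$, is not simple, and has a weight $\leq 1/11$.
\end{enumerate}
In particular, the non-simple quasi-homogeneous singularities with $\Dist(f)=\Fact(f)$ lie in finitely many $\mu$-constant classes.
\end{restatable*}

\subsection{Generation and the number of orbits}

One might try to repair the description by asking that the reflections generate $\Gamma(f)$, or that the intersection matrix be that of a distinguished basis. One might also hope that the number of orbits is finite. None of this is so.

\begin{restatable*}{theorem}{cubethm}\label{thm:cubes}
Let $F=z_1^3+\cdots+z_8^3$.
\begin{enumerate}
\item[(i)] For every singularity $f$ of corank at least eight, $\Fact(f)$ contains a basis that is not distinguished and whose reflections generate $\Gamma(f)$. For $f=F$ it can be chosen with the same intersection matrix as any given distinguished basis.
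\item[(ii)] The set $\Fact(F)$ has infinitely many orbits. So does $\Fact(F\oplus g)$ for every isolated singularity $g$ in further variables.
\end{enumerate}
\end{restatable*}

\subsection{The method and its origins}

Our starting point is the work of Douvropoulos, Lewis and Morales \cite{DLM} on finite reflection groups. They cut a reduced factorization of a quasi-Coxeter element in two. The product of the prefix is a \emph{parabolic quasi-Coxeter element}, and the other factors form a \emph{relative generating set}. The relative generating sets depend only on the parabolic closure of the prefix \cite[Prop.~4.10 and Thm.~5.10]{DLM}, so the prefix may be refactored while the rest stays in place.

In a finite Coxeter group this never leads to a new orbit. In a Milnor lattice, the span of the prefix takes the place of the parabolic closure. This span may be indefinite, and it may have automorphisms that no braid induces. We find such an automorphism in rank three, and we show that Hurwitz moves on the whole basis cannot undo it. For Theorem~\ref{thm:cubes} we also use the description of quasi-Coxeter elements by bases of root lattices \cite[Thm.~3.4]{DLM}, which goes back to Voigt \cite{Voi}.

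Several ingredients have precedents. Hertling and Larabi \cite{HL} study the analogue of Question~\ref{q:brieskorn} for abstract lattices with a triangular basis. The rank-three lattice that we use is one of the exceptional cases in which they found automorphisms not induced by braids. The involution in Krah's construction of a phantom category \cite{Kra} is of a similar kind. Our invariant is in the spirit of the lifting invariants of Fried and Serre \cite{Fri,Ser}. It is built from a path joining a triangular matrix to the identity, and such paths were used by Cecotti and Vafa \cite{CV} to define spectral numbers. Non-transitivity is known for exceptional collections in some categories \cite{CHS,Nor} and for exceptional bases of $K_0(\mathbb{P}^4)$ and $K_0(\mathbb{P}^6)$ \cite{Eli}; those examples are not Milnor lattices.

\subsection{Summary}

Section~\ref{sec:background} collects the facts that we quote. In Section~\ref{sec:spin} we describe the refactoring and the invariant that detects it. Section~\ref{sec:construction} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Section~\ref{sec:cubes} proves Theorem~\ref{thm:cubes}. Section~\ref{sec:remarks} records what remains open. All computations can be checked by hand.

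\section{Bilinear lattices, triangular bases, and Milnor lattices}\label{sec:background}

This section fixes notation and recalls the singularity theory that we need. General references are \cite{AGV,Ebe19}.

\subsection{Triangular bases}

A \defn{bilinear lattice} is a free $\ZZ$-module $M$ of finite rank with a unimodular bilinear form $L$, not assumed symmetric. We write $(x,y):=L(x,y)+L(y,x)$. The \defn{canonical operator} $\kappa$ is defined by
\[
L(x,y)=L(y,\kappa x)\qquad\text{for all }x,y\in M.
\]
Applying this identity twice shows that $\kappa$ preserves $L$.

An ordered basis $\bd=(\delta_1,\ldots,\delta_\mu)$ is \defn{triangular} if $L(\delta_i,\delta_i)=1$ for all $i$ and $L(\delta_j,\delta_i)=0$ for $j>i$. On such a basis, the move \eqref{eq:hurwitz} replaces $(\delta_i,\delta_{i+1})$ by $(\delta_{i+1},\,\delta_i-L(\delta_i,\delta_{i+1})\delta_{i+1})$. This move, its inverse, and sign changes all preserve triangularity. The move shifts $\delta_{i+1}$ to the left without changing it, so any subsequence of $\bd$ is a prefix of some basis in the orbit of $\bd$. The tensor product of two triangular bases, in lexicographic order, is triangular. These definitions also make sense over $\RR$.

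The next lemma is classical.

\begin{lemma}\label{lem:product}
For every triangular basis $\bd$ we have $s_{\delta_1}\cdots s_{\delta_\mu}=-\kappa$.
\end{lemma}
\begin{proof}
Fix $x$ and put $x_i=s_{\delta_{i+1}}\cdots s_{\delta_\mu}(x)$. Then $x_0-x_{i-1}$ lies in the span of $\delta_1,\ldots,\delta_{i-1}$, and $x_i-x$ lies in the span of $\delta_{i+1},\ldots,\delta_\mu$. Hence
\[
L(\delta_i,x_0)=L(\delta_i,x_{i-1})=L(\delta_i,x_i)-(x_i,\delta_i)=-L(x_i,\delta_i)=-L(x,\delta_i)
\]
for all $i$. Thus $x_0=-\kappa x$.
\end{proof}

\subsection{Milnor lattices}\label{sec:milnor}

We do not distinguish between a germ and its stabilizations by squares. We write $f\oplus g$ for the sum of two germs in disjoint sets of variables. We say that $f$ is \defn{adjacent} to $g$ if arbitrarily small deformations of $f$ have a critical point near the origin in the $\mu$-constant class of $g$.

\begin{theorem}[see {\cite[Vol.~II, Part~I]{AGV}}, \cite{Ebe19}, and \cite{Gab} for (ii)]\label{thm:classical}
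\leavevmode
\begin{enumerate}
\item[(i)] The set $\Dist(f)$ is a single orbit in $\Fact(f)$. The reflections in a distinguished basis generate $\Gamma(f)$, and $\Delta(f)$ is the union of the $\Gamma(f)$-orbits of its members. There is a unique form $L$ on $M(f)$ whose symmetrization is the intersection form and for which the distinguished bases are triangular. Up to sign and transposition it is the Seifert form.
\item[(ii)] We have $M(f\oplus g)\cong M(f)\otimes M(g)$ as bilinear lattices.
\item[(iii)] If $f$ is adjacent to $g$, there is an embedding $M(g)\hookrightarrow M(f)$ of bilinear lattices under which a distinguished basis of $g$ is a prefix of a distinguished basis of $f$. In particular, $\Delta(g)\subseteq\Delta(f)$.
\end{enumerate}
\end{theorem}

Let $\Tri(f)$ be the set of triangular bases of $M(f)$ that consist of vanishing cycles. It is a union of orbits. By Lemma~\ref{lem:product} we have $h=-\kappa$ and
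\[
\Dist(f)\subseteq\Tri(f)\subseteq\Fact(f).
\]
We recognize vanishing cycles by a theorem of Ebeling.

\begin{theorem}[\cite{Ebe84}; see also \cite{Ebe19}]\label{thm:ebeling}
Suppose that $f$ is not simple, simple elliptic, or hyperbolic. Then
\[
\Delta(f)=\{x\in M(f)\colon (x,x)=2\text{ and }(x,M(f))=\ZZ\}.
\]
\end{theorem}

The hypothesis holds for the six germs of Theorem~\ref{thm:main}, since they are quasi-homogeneous, have $\mu\geq20$, and are not of type $A$ or $D$. It also holds whenever the corank is at least four.

Call a sequence of vectors \defn{odd} if each member $x$ has $(x,y)$ odd for some other member $y$. If $f$ is as in Theorem~\ref{thm:ebeling}, then an odd sequence of vectors of square $2$ consists of vanishing cycles.

Adjacencies will come from the following standard observation.

\begin{lemma}\label{lem:weights}
Let $g=z_1^{a_1}+\cdots+z_r^{a_r}$ with all $a_i\geq2$, and give $z_i$ the weight $1/a_i$. If every monomial of $f(z_1,\ldots,z_r)$ has weighted degree at least $1$, then $f$ is adjacent to $g$.
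\end{lemma}
\begin{proof}
For all but finitely many $t$, the part of $f+tg$ of weighted degree $1$ has an isolated critical point. So $f+tg$ is semi-quasi-homogeneous. The semi-quasi-homogeneous germs with these weights form a connected family that contains $g$, and they all have $\mu=\prod(a_i-1)$ \cite[Vol.~I, \S12]{AGV}.
\end{proof}

\subsection{The lattices of types $A$ and $D_4$}\label{sec:models}

For $m\geq3$, the lattice $M(z^m)$ of type $A_{m-1}$ can be written as $\ZZ^m/\ZZ(1,\ldots,1)$, with coordinates $x_0,\ldots,x_{m-1}$ indexed modulo $m$ and
\begin{equation}\label{eq:typeA}
L(x,y)=\sum_i x_i(y_i-y_{i+1}).
\end{equation}
Let $\alpha_i$ be the image of the $i$th unit vector. Then $\kappa\alpha_i=-\alpha_{i+1}$. Any $m-1$ cyclically consecutive $\alpha_i$ form an odd triangular basis, whose diagram is the usual path.

Put $k=m-1$ and $p_i=\alpha_{m-i}+\cdots+\alpha_{m-1}$ for $1\leq i\leq k$. Then $L(p_i,y)=y_{m-i}-y_0$. So $p_1,\ldots,p_k$ is a basis with
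\begin{equation}\label{eq:ones}
L(p_i,p_j)=1\ \text{ for } i\leq j,\qquad L(p_i,p_j)=0\ \text{ for } i>j.
\end{equation}

The lattice $M(z_1^3+z_2^3)$ of type $D_4$ has an odd triangular basis $\beta_0,\ldots,\beta_3$ in which
\begin{equation}\label{eq:typeD}
L(x,y)=\sum_{i=0}^3x_iy_i-x_0(y_1+y_2+y_3).
\end{equation}
Put $\beta=\beta_1+\beta_2+\beta_3$. Lemma~\ref{lem:product} gives $\kappa\beta_0=-2\beta_0-\beta$ and $\kappa\beta=3\beta_0+\beta$. Thus $1+\kappa+\kappa^2$ vanishes on the span of $\beta_0$ and $\beta$. The fixed lattice of $\kappa$ is spanned by $\beta_1-\beta_2$ and $\beta_2-\beta_3$.

\section{Refactoring a segment and the spin invariant}\label{sec:spin}

We first produce new triangular bases from a given one, and then show that one of these operations always changes the orbit.

\subsection{Refactoring a segment}

A \defn{segment} of a triangular basis is a run of consecutive members. Its span $N$ is again a bilinear lattice. The next lemma is the counterpart of \cite[Prop.~4.10]{DLM}: the rest of the basis sees only $N$.

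\begin{lemma}\label{lem:exchange}
Let $N$ be the span of a segment of a triangular basis $\bd$, and let $\varphi$ be an automorphism of $(N,L)$. Applying $\varphi$ to the segment and keeping the other members gives a triangular basis $\bd'$. If $f$ is as in Theorem~\ref{thm:ebeling}, $\bd\in\Tri(f)$, and the segment is odd, then $\bd'\in\Tri(f)$.
\end{lemma}
\begin{proof}
The conditions inside the segment are preserved by $\varphi$. The other conditions that involve the segment say that $L(N,\delta_i)=0$ for earlier members $\delta_i$ and $L(\delta_j,N)=0$ for later members $\delta_j$. These depend only on $N$. Finally, the image of an odd segment is odd.
\end{proof}

We use two kinds of automorphism. Call $\rho\in N$ \defn{null in $N$} if $L(\rho,x)=-L(x,\rho)$ for all $x\in N$. Then $L(\rho,\rho)=0$, and for every $k\in\ZZ$ the map
\[
\tau_\rho^k(x):=x+kL(\rho,x)\rho
\]
is an automorphism of $(N,L)$. Call $v\in N$ \defn{balanced in $N$} if $L(v,x)=L(x,v)$ for all $x\in N$. If also $L(v,v)=-2$, then
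\[
r_v(x):=x+L(v,x)v
\]
is an automorphism of $(N,L)$ that sends $v$ to $-v$. Both claims follow by expanding the form. No condition is placed on the products of $\rho$ or $v$ with vectors outside $N$.

\begin{definition}\label{def:twisted}
Two triangular bases form a \defn{twisted pair} if the second is obtained from the first by applying $r_v$ to a segment, where $v$ is balanced in the span of the segment and $L(v,v)=-2$.
\end{definition}

\subsection{The spin invariant}

Let $V$ be a real vector space of dimension $\mu\geq3$. Let $\mathcal{F}$ be the space of bilinear forms on $V$ whose Gram matrices have positive determinant. A choice of basis identifies $\mathcal{F}$ with $\mathrm{GL}^+_\mu(\RR)$. So $\pi_1(\mathcal{F})=\ZZ/2\ZZ$, generated by a full rotation in a coordinate plane, and the universal cover $\widetilde{\mathcal{F}}$ has two sheets. The positive definite symmetric forms make up a convex subset $\mathcal{P}\subset\mathcal{F}$. We fix one of its two lifts $\widetilde{\mathcal{P}}$.

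\begin{definition}\label{def:spin}
Let $\bd$ be a triangular basis for a form $L$ on $V$, and let $E_{\bd}\in\mathcal{P}$ be the form for which $\bd$ is orthonormal. The path
\begin{equation}\label{eq:path}
L_t=(1-t)E_{\bd}+tL,\qquad 0\leq t\leq1,
\end{equation}
lies in $\mathcal{F}$, because $\bd$ is triangular for every $L_t$. Lift it so that it starts in $\widetilde{\mathcal{P}}$. The endpoint of the lift is denoted $\spin(L,\bd)$. It is one of the two points above $L$.
\end{definition}

By homotopy lifting, $\spin(L,\bd)$ depends continuously on the pair $(L,\bd)$. Two lifts of one path agree everywhere or nowhere, and so we have the following principle.
\begin{itemize}
\item[$(*)$] If a form and two triangular bases for it vary continuously along a path, then the two spins are equal at one end if and only if they are equal at the other.
\end{itemize}

\begin{proposition}\label{prop:invariant}
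The point $\spin(L,\bd)$ depends only on $L$ and the orbit of $\bd$.
\end{proposition}
\begin{proof}
A sign change does not alter $E_{\bd}$. Fix a position $i$, let $L_t$ be as in \eqref{eq:path}, and let $\bd'_t$ be the result of the Hurwitz move at $i$, computed with the form $L_t$. Both $\bd$ and $\bd'_t$ are triangular for $L_t$. At $t=0$ the basis $\bd'_0$ is a permutation of $\bd$, so $E_{\bd'_0}=E_{\bd}$ and the spins agree. By $(*)$ they agree at $t=1$.
\end{proof}

\begin{theorem}\label{thm:twisted}
In a bilinear lattice $M$ of rank at least three, the two bases of a twisted pair lie in different orbits.
\end{theorem}
\begin{proof}
Let $\bd,\bd'$ be the pair, with $N$ and $v$ as above. We show that their spins in $V=M\otimes\RR$ differ.

Write $V=V_1\oplus N_\RR\oplus V_2$, where $V_1$ and $V_2$ are spanned by the members before and after the segment. Multiply the values of $L$ between different summands by a parameter, and let it decrease from $1$ to $0$. Both bases stay triangular. By $(*)$ we may therefore assume that $L$ vanishes between different summands. Now $v$ is balanced in all of $V$. The formula for $r_v$ defines an involution $r$ of $V$ that preserves $L$ and fixes $V_1$ and $V_2$ pointwise. Hence $\bd'=r\bd$.

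The involution $r$ acts on $\mathcal{F}$ by pullback and preserves $\mathcal{P}$. Let $\tilde r$ be its lift to $\widetilde{\mathcal{F}}$ that preserves $\widetilde{\mathcal{P}}$. Since $r$ carries the path \eqref{eq:path} for $\bd$ to the one for $r\bd$, we have
\[
\spin(L,\bd')=\tilde r\big(\spin(L,\bd)\big).
\]
It remains to show that $\tilde r$ exchanges the two points above $L$.

Choose a basis of $V$ that consists of $v$ followed by a basis of $\{x\colon L(v,x)=0\}$. In this basis $r=\diag(-1,1,\ldots,1)$. The Gram matrix of $L$ is $\diag(-2,G)$, and $\det G<0$ because $L\in\mathcal{F}$. The matrices $\diag(a,G')$ with $a<0$ and $\det G'<0$ form a connected subset of $\mathcal{F}$ that $r$ fixes pointwise. So $\tilde r$ exchanges the two points either above all of them or above none. We may thus replace $L$ by $D=\diag(-1,-1,1,\ldots,1)$.

Let $C(\theta)$ be the matrix of the rotation by $\theta$ in the first two coordinates. For $0\leq\theta\leq\pi$, the Gram matrices $C(\theta)$ form a path from $C(0)\in\mathcal{P}$ to $D$. Its image under $r$ is the path $C(-\theta)$, with the same endpoints. Together the two paths make a full rotation, which generates $\pi_1(\mathcal{F})$. Their lifts starting in $\widetilde{\mathcal{P}}$ therefore end at different points, and $\tilde r$ takes one lift to the other.
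\end{proof}

\section{Construction of the counterexamples}\label{sec:construction}

By Theorem~\ref{thm:twisted}, it is enough to find a twisted pair in $\Tri(f)$. We reduce this to finding three basis vectors with prescribed products, and we find such vectors using null vectors.

\subsection{A lattice of rank three}

\begin{lemma}\label{lem:triple}
Let $f$ be as in Theorem~\ref{thm:ebeling}. Suppose that some basis in $\Tri(f)$ has a subsequence $(u_1,u_2,u_3)$ with
\[
L(u_1,u_2)=3,\qquad L(u_2,u_3)=3,\qquad L(u_1,u_3)=5.
\]
Then $\Tri(f)$ contains a twisted pair.
\end{lemma}
\begin{proof}
After Hurwitz moves, $(u_1,u_2,u_3)$ is a prefix. It is odd. Put $v=3u_1-5u_2+3u_3$. For $i=1,2,3$, the numbers $L(v,u_i)$ and $L(u_i,v)$ are both equal to $3,4,3$ respectively. So $v$ is balanced in the span of the prefix, and $L(v,v)=9-20+9=-2$. Apply Lemma~\ref{lem:exchange} with $\varphi=r_v$.
\end{proof}

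\subsection{Null vectors in Thom--Sebastiani sums}

Let $K=M(g)$. In this subsection and the next, $\chi$ and $\kappa$ denote the form and the canonical operator of $K$. By Theorem~\ref{thm:classical}(ii) and \eqref{eq:ones},
\[
M(g\oplus z^{k+1})\cong K^k,\qquad L(x,y)=\sum_{1\leq i\leq j\leq k}\chi(x_i,y_j).
\]
We call the $k$ copies of $K$ \defn{slots}, and we write $e^{(j)}$ for the vector $e\in K$ placed in slot $j$. Choosing an odd triangular basis in each slot and concatenating gives an odd triangular basis of $K^k$. The members in any run of slots form an odd segment.

Put $\Sigma x=x_1+\cdots+x_k$. If, for some $j$, the vector $x$ is supported in slots $\leq j$ and $y$ is supported in slots $\geq j$, then
\begin{equation}\label{eq:sum}
L(x,y)=\chi(\Sigma x,\Sigma y).
\end{equation}

\begin{lemma}\label{lem:null}
Suppose that $\xi\in K$ satisfies $(1+\kappa+\cdots+\kappa^b)\xi=0$. Let $N$ be the sum of $b$ consecutive slots. Then there is a vector $\rho$, null in $N$, with $\Sigma\rho=\xi$.
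\end{lemma}
\begin{proof}
Number the slots $1,\ldots,b$ and put $\rho_j=-\kappa^{b+1-j}\xi$. Then $\Sigma\rho=-(\kappa+\cdots+\kappa^b)\xi=\xi$. For $y\in K$ and $1\leq j\leq b$,
\begin{align*}
(\rho,y^{(j)})&=\chi(\rho_1+\cdots+\rho_j,\,y)+\chi(y,\,\rho_j+\cdots+\rho_b)\\
&=\chi\big(y,\ \kappa(\rho_1+\cdots+\rho_j)+\rho_j+\cdots+\rho_b\big)
=-\chi\big(y,(\kappa^{b+1}+\cdots+\kappa)\xi\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $e$ be a member of an odd triangular basis of $K=M(g)$. Suppose that $\xi,\eta\in K$ are annihilated by $1+\kappa+\cdots+\kappa^b$ and satisfy
\begin{equation}\label{eq:criterion}
\chi(\xi,e)=1,\qquad\chi(e,\eta)=1,\qquad\chi(\xi,\eta)=0.
\end{equation}
If $f=g\oplus z^{2b+2}$ is as in Theorem~\ref{thm:ebeling}, then $\Tri(f)$ contains a twisted pair.
\end{proposition}
\begin{proof}
Use the given basis in each of the $2b+1$ slots; the result lies in $\Tri(f)$. By Lemma~\ref{lem:null}, choose $\rho$ null in the first $b$ slots with $\Sigma\rho=\xi$, and $\rho'$ null in the last $b$ slots with $\Sigma\rho'=\eta$. By \eqref{eq:sum},
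\[
L(\rho,e^{(b)})=\chi(\xi,e)=1,\qquad L(\rho',e^{(b+2)})=-L(e^{(b+2)},\rho')=-\chi(e,\eta)=-1.
\]
Apply $\tau_\rho^2$ to the first $b$ slots and $\tau_{\rho'}^{-2}$ to the last $b$. By Lemma~\ref{lem:exchange} the new basis lies in $\Tri(f)$. It has the subsequence
\[
u_1=e^{(b)}+2\rho,\qquad u_2=e^{(b+1)},\qquad u_3=e^{(b+2)}+2\rho'.
\]
By \eqref{eq:sum} and \eqref{eq:criterion}, we have $L(u_1,u_2)=\chi(e+2\xi,e)=3$, $L(u_2,u_3)=\chi(e,e+2\eta)=3$, and $L(u_1,u_3)=\chi(e+2\xi,e+2\eta)=5$. Lemma~\ref{lem:triple} applies.
\end{proof}

\subsection{The six germs}

\begin{proposition}\label{prop:six}
If $f$ is one of the six germs listed in Theorem~\ref{thm:main}, then $\Tri(f)$ contains a twisted pair.
\end{proposition}
\begin{proof}
First, consider the three germs in Table~\ref{table:data}. The equations \eqref{eq:criterion} follow by substitution in \eqref{eq:typeA} and \eqref{eq:typeD}. In the first row, $\kappa^2$ negates $\xi$ and $\eta$ (recall that $(1,1,1,1)=0$), so both are annihilated by $(1+\kappa)(1+\kappa^2)$. In the second row, both vectors satisfy $x_i-x_{i-1}+x_{i-2}=0$ for all $i$, so they are annihilated by $1+\kappa+\kappa^2$. In the third row, both lie in the span of $\beta_0$ and $\beta$. Proposition~\ref{prop:criterion} applies in each case.

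\begin{table}[ht]
\[
\begin{array}{|c|c||c|c|c|c|}
\hline
f&g&b&e&\xi&\eta\\ \hline
z_1^4+z_2^8&z_1^4&3&\alpha_0&(1,1,0,0)&(0,-1,0,1)\\
z_1^6+z_2^6&z_1^6&2&\alpha_0&(1,1,0,-1,-1,0)&(-1,-2,-1,1,2,1)\\
z_1^3+z_2^3+z_3^6&z_1^3+z_2^3&2&\beta_1&-\beta_0&3\beta_0+\beta\\ \hline
\end{array}
\]
\caption{Data for Proposition~\ref{prop:criterion}, in the notation of \S\ref{sec:models}.}
\label{table:data}
\end{table}

Second, let $g'=z_1^4+z_2^4$ or $g'=z_1^3+z_2^3+z_3^3$. Then $g'=g\oplus z^{b+1}$ with $g$ and $b$ from the first or third row, so $M(g')=K^b$. Lemma~\ref{lem:null} gives a vector $\rho$, null in all of $M(g')$, with $L(\rho,e^{(b)})=\chi(\xi,e)=1$. Being null, $\rho$ is negated by the canonical operator of $M(g')$, and it satisfies $L(e^{(b)},-\rho)=1$ and $L(\rho,-\rho)=0$. So Proposition~\ref{prop:criterion} applies to $g'$, with $(1,e^{(b)},\rho,-\rho)$ in the role of $(b,e,\xi,\eta)$. This settles the two germs $g'\oplus z^4$.

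Finally, let $f=z_1^3+z_2^{11}$. Here $K=M(z_1^3)$ and there are ten slots. We have
\[
\chi(\alpha_1,\alpha_1)=\chi(\alpha_2,\alpha_2)=1,\qquad\chi(\alpha_1,\alpha_2)=-1,\qquad\chi(\alpha_2,\alpha_1)=0.
\]
For $1\leq i\leq20$, let $\delta_i$ be the vector $\alpha_i$ (index modulo $3$) placed in slot $\lceil i/2\rceil$. This is an odd triangular basis, so it lies in $\Tri(f)$. Note that
\[
\delta_1=\alpha_1^{(1)},\qquad\delta_{10}=\alpha_1^{(5)},\qquad\delta_{11}=\alpha_2^{(6)},\qquad\delta_{20}=\alpha_2^{(10)}.
\]
Since $1-\kappa+\kappa^2=0$ on $K$, also $1+\kappa+\cdots+\kappa^5=0$. Choose $\rho$ null in slots $1,\ldots,5$ with $\Sigma\rho=\alpha_2$, and $\rho'$ null in slots $6,\ldots,10$ with $\Sigma\rho'=\alpha_1$. By \eqref{eq:sum},
\begin{align*}
L(\rho,\delta_1)&=-L(\delta_1,\rho)=1,&L(\rho,\delta_{10})&=0,\\
L(\rho',\delta_{11})&=-L(\delta_{11},\rho')=0,&L(\rho',\delta_{20})&=-1.
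\end{align*}
Apply $\tau_\rho^3$ to the first five slots and $\tau_{\rho'}^{-3}$ to the last five. This fixes $\delta_{10}$ and $\delta_{11}$. Since $L(\delta_{10},\delta_{11})=-1$, a Hurwitz move then replaces this pair by $(\delta_{11},\delta_{10}+\delta_{11})$. We obtain a basis in $\Tri(f)$ with the subsequence
\[
u_1=\delta_1+3\rho,\qquad u_2=\delta_{10}+\delta_{11},\qquad u_3=\delta_{20}+3\rho'.
\]
These vectors are supported in slots $1$--$5$, $5$--$6$, and $6$--$10$. Their images under $\Sigma$ are $\alpha_1+3\alpha_2$, $\alpha_1+\alpha_2$, and $3\alpha_1+\alpha_2$. So \eqref{eq:sum} gives $L(u_1,u_2)=L(u_2,u_3)=3$ and $L(u_1,u_3)=5$, and Lemma~\ref{lem:triple} applies.
\end{proof}

\subsection{Passing to adjacent singularities}

We can now prove the first two results of the introduction.

\mainthm

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is adjacent to $g$ and that $\Tri(g)$ contains a twisted pair. By Theorem~\ref{thm:classical}(iii), some distinguished basis of $f$ has a prefix that spans $M(g)$. Replace this prefix by each basis of the pair in turn. As in Lemma~\ref{lem:exchange}, both results are triangular, and they consist of vanishing cycles because $\Delta(g)\subseteq\Delta(f)$. They form a twisted pair in $\Tri(f)$.

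By Proposition~\ref{prop:six}, it follows that $\Tri(f)$ contains a twisted pair whenever a chain of adjacencies leads from $f$ to one of the six germs. By Theorem~\ref{thm:twisted} the two bases lie in different orbits, so at least one is not distinguished.
\end{proof}

\maincor

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), one of three cases occurs. If $r\geq2$ and $m\geq6$, then Lemma~\ref{lem:weights} with exponents $(6,6,2,\ldots,2)$ shows that $f$ is adjacent to $z_1^6+z_2^6$. If $r\geq3$ and $m\geq4$, it shows that $f$ is adjacent to $z_1^4+z_2^4+z_3^4$. If $r\geq5$, it shows that $f$ is adjacent to $z_1^3+\cdots+z_5^3$. The latter is adjacent to $z_1^3+z_2^3+z_3^3+z_4^4$, because $D_4$ is adjacent to $A_3$.

For (ii), let the weights be $1/2>w_1\geq\cdots\geq w_r$, with $w_r\leq1/11$. Since $f$ is not simple, $r\geq2$. If $w_{r-1}\leq1/3$, then Lemma~\ref{lem:weights} with exponents $(2,\ldots,2,3,11)$ shows that $f$ is adjacent to $E_{20}$.

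Suppose instead that $w_{r-1}>1/3$. Since $m\geq3$, every monomial of $f$ then contains $z_r$; write $f=z_rq$. The critical locus contains $\{z_r=q=0\}$, so $r=2$ and $q(z_1,0)\neq0$. As $3w_1>1$, this means that $f$ contains the monomial $z_1^2z_2$. The cubic part of $f$ is thus divisible by $z_2$ but not by $z_2^2$, so it is neither zero nor a cube. Hence $f$ is simple of type $D$, contrary to assumption.

For the last assertion, (i) and (ii) show that such a singularity is, up to adding squares, a polynomial of degree at most $10$ in at most four variables. On this finite-dimensional space $\mu$ takes finitely many values. Its level sets are constructible, so they have finitely many components.
\end{proof}

\section{Quasi-Coxeter elements and the sum of eight cubes}\label{sec:cubes}

In this section we split $M(F)$, for $F=z_1^3+\cdots+z_8^3$, into four orthogonal summands that each have a triangular basis. That the Seifert form of a singularity can be decomposable was shown by Michel and Weber \cite{MW}. Here we also need the triangular bases, and they come from quasi-Coxeter elements.

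\subsection{Lattices whose canonical operator has order three}

Let $(M,L)$ be a bilinear lattice with $\kappa^3=1$, and put $B(x,y):=L(x,\kappa^{-1}y)$. This form is unimodular and $\kappa$-invariant. It is symmetric, since
\[
B(y,x)=L(y,\kappa^{-1}x)=L(\kappa^{-2}x,y)=L(x,\kappa^2y)=B(x,y).
\]
We recover $L$ by $L(x,y)=B(x,\kappa y)$. The passage from $L$ to $(B,\kappa)$ respects direct sums and tensor products.

Let $\nu=1+\kappa+\kappa^2$. The fixed lattice $M^\kappa$ and the lattice $M_\kappa:=\ker\nu$ are orthogonal complements for $B$. Since $(x,x)=B(x,(\kappa+\kappa^{-1})x)$, we have
\begin{equation}\label{eq:signs}
B(x,x)=\tfrac12(x,x)\ \text{ on }M^\kappa,\qquad B(x,x)=-(x,x)\ \text{ on }M_\kappa.
\end{equation}
As $B$ is unimodular, the discriminant group of $M^\kappa$ is isomorphic to $M/(M^\kappa\oplus M_\kappa)$. A vector $x$ lies in $M^\kappa\oplus M_\kappa$ exactly when $\nu x\in3M$. So this group is $(\ZZ/3\ZZ)^{a(M)}$, where $a(M)$ is the rank of $\nu$ on $M/3M$. Equivalently, $a(M)$ is the number of free summands of $M/3M$ as a module over $\Lambda:=\FF_3[\ZZ/3\ZZ]$.

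Choose a $\kappa$-stable orthogonal splitting $M\otimes\RR=V_+\oplus V_-$ on which $B$ is positive and negative definite, and put
\[
\iota(M):=\big(\operatorname{rank}M,\ \ \tr\kappa,\ \ \dim V_+-\dim V_-,\ \ \tr\kappa|_{V_+}-\tr\kappa|_{V_-}\big).
\]
Each entry is additive under direct sums and multiplicative under tensor products. If $\iota(M)=(d,d',s,s')$, then $M^\kappa$ has rank $(d+2d')/3$ and signature $(s+2s')/3$.

We use the following case of a known classification.

\begin{theorem}[{\cite[\S1]{BC}, with \cite[Ch.~15]{CS}}]\label{thm:classification}
Consider two even unimodular symmetric lattices, each with an isometry of order three. Suppose that the fixed lattices have the same rank, signature and determinant, that their orthogonal complements have the same rank and signature, and that all four are indefinite of rank at least three. Then the two lattices are equivariantly isometric.
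\end{theorem}

Indeed, the ambient lattices are isometric, and so are the $3$-elementary fixed lattices, by \cite[Ch.~15]{CS}. Brandhorst and Cattaneo \cite{BC} prove that an isometry of odd prime order $p$ of a unimodular lattice, with indefinite complement of the fixed lattice, is determined up to conjugacy by its fixed lattice, its signatures, and an invariant in the relative class group of $\mathbb{Q}(e^{2\pi i/p})$. For $p=3$ that group is trivial.

\subsection{The decomposition}

A quasi-Coxeter element $w$ of a simply laced Weyl group is the product of the reflections in some ordered $\ZZ$-basis of the root lattice that consists of roots \cite[Thm.~3.4]{DLM}. There is a unique form $L$ for which this basis is triangular and whose symmetrization is the form of the root lattice. By Lemma~\ref{lem:product}, its canonical operator is $-w$.

Let $P$, $Q$, $R$ be the bilinear lattices obtained in this way from the three classes in Table~\ref{table:qcox}, whose characteristic polynomials are taken from Carter \cite{Car}. For $P$ we use the basis \eqref{eq:typeD}, so that $P=M(z_1^3+z_2^3)$. In each case $\kappa^3=1$. By \eqref{eq:signs}, the form $B$ is positive definite on the fixed lattice and negative definite on its complement, which gives the last column.

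\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|}
\hline
\text{lattice}&\text{class of }w&\text{characteristic polynomial of }w&\iota\\ \hline
P&D_4&(t^3+1)(t+1)&(4,\,1,\,0,\,3)\\
Q&D_6(a_2)&(t^3+1)^2&(6,\,0,\,-2,\,4)\\
R&E_8(a_8)&(t^2-t+1)^4&(8,\,-4,\,-8,\,4)\\ \hline
\end{array}
\]
\caption{Three quasi-Coxeter classes with $w^3=-1$, in Carter's notation.}
\label{table:qcox}
\end{table}

\begin{proposition}\label{prop:split}
There is an isomorphism of bilinear lattices
\[
M(F)\ \cong\ (P\otimes P)\ \oplus\ (P\otimes Q)\ \oplus\ (P\otimes Q)\ \oplus\ (P\otimes Q\otimes R).
\]
The last summand contains $\kappa$-fixed vectors $u,u'$ with $B(u,u)=B(u',u')=0$ and $B(u,u')=3$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:classical}(ii), $M(F)\cong P^{\otimes4}$. We check the hypotheses of Theorem~\ref{thm:classification} for the two sides.

First, $B$ is even on $P^\kappa$, which is spanned by the vectors $\beta_1-\beta_2$ and $\beta_2-\beta_3$ of $B$-square $2$. It is even on $P_\kappa$ by \eqref{eq:signs}. Since $3P\subseteq P^\kappa\oplus P_\kappa$, it is even on $P$. Every term on both sides has a tensor factor $P$, so both sides are even.

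Second, $\iota(P^{\otimes4})=(256,1,0,81)$, and the right side has
\[
\iota=(16,1,0,9)+2\cdot(24,0,0,12)+(192,0,0,48)=(256,1,0,81).
\]
So on both sides the fixed lattice has rank $86$ and signature $54$, and its complement has rank $170$ and signature $-54$. All are indefinite.

Third, the root lattice $D_n$ has index two in $\ZZ^n$, so its reduction modulo $3$ is $\FF_3^n$. For $P$ and $Q$, the element $w$ is a signed permutation with negative cycles of lengths $(3,1)$ and $(3,3)$. After changing the signs of some coordinates, $\kappa=-w$ is an ordinary permutation of the same cycle type. Thus $P/3P\cong\FF_3\oplus\Lambda$ and $Q/3Q\cong\Lambda^2$. The tensor product of a free $\Lambda$-module with any $\Lambda$-module is free. So both sides reduce to $\FF_3\oplus\Lambda^{85}$, and both fixed lattices have determinant $3^{85}$.

Theorem~\ref{thm:classification} now gives an isomorphism that preserves $B$ and $\kappa$, and hence $L$.

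By the same calculations, the fixed lattice of $P\otimes Q\otimes R$ is even, of rank $64$ and signature $32$, with discriminant group $(\ZZ/3\ZZ)^{64}$. So $\frac13B$ is an indefinite even unimodular form on it. Such a form contains a hyperbolic plane, which provides $u$ and $u'$.
\end{proof}

\subsection{Consequences for the orbits}

\cubethm

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
We use the decomposition and the vectors $u,u'$ of Proposition~\ref{prop:split}. Let
\[
y=(\beta_1-\beta_2)\otimes(\beta_1-\beta_2)
\]
in the first summand $N:=P\otimes P$. It is fixed by $\kappa$, and $B(y,y)=4$.

For (i), put $v=y+u-u'$. This vector is fixed by $\kappa$, so it is balanced in all of $M(F)$, and $L(v,v)=B(v,v)=4-6=-2$. For any $\bd\in\Dist(F)$, the bases $\bd$ and $r_v\bd$ form a twisted pair and have the same intersection matrix. By Theorem~\ref{thm:ebeling} we have $r_v\Delta(F)=\Delta(F)$. So $r_v\bd\in\Tri(F)$, and the images of the members of $r_v\bd$ under the group that their reflections generate again make up $\Delta(F)$.

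Now let $f$ be $F$ or any singularity of corank at least eight. By Lemma~\ref{lem:weights} and Theorem~\ref{thm:classical}(iii), some distinguished basis of $f$ has a prefix $\bd\in\Dist(F)$. Replace this prefix by $r_v\bd$. The result lies in $\Tri(f)$, and it is not distinguished by Theorem~\ref{thm:twisted}. The reflections in either prefix generate the subgroup $\langle s_x\colon x\in\Delta(F)\rangle$ of $\Gamma(f)$. The remaining reflections are unchanged, so together they still generate $\Gamma(f)$.

For (ii), the \defn{diagram} of a basis is the graph that joins two members when their intersection number is nonzero. We claim that the spans of its connected components depend only on the orbit. A Hurwitz move either swaps two orthogonal members, or changes two members of one component without changing the span of that component. So each old span is a sum of new spans. The same holds for the inverse move, which proves the claim. In particular, an orbit determines a finite set of sublattices, the spans of unions of components.

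Give each of the four summands the tensor product of the triangular bases of its factors, and let $\bm\gamma$ be the concatenation. This is a triangular basis of $M(F)$. It is odd, because every member has the form $\beta_i\otimes x$ with $L(x,x)=1$, and $(\beta_0\otimes x,\beta_j\otimes x)=-1$ for $j=1,2,3$. The sublattice $N$ is spanned by a union of components of its diagram.

For $k\in\ZZ$, the Eichler transformation
\[
\varphi_k(x)=x+kB(u,x)\,y-kB(y,x)\,u-2k^2B(u,x)\,u
\]
preserves $B$, because $B(u,u)=B(u,y)=0$ and $B(y,y)=4$. It commutes with $\kappa$, so it preserves $L$. Hence $\varphi_k\bm\gamma$ is an odd triangular basis, and it lies in $\Tri(F)$. The sublattice
\[
\varphi_k(N)=\{x-kB(y,x)\,u\colon x\in N\}
\]
is spanned by a union of components of its diagram. These sublattices are pairwise distinct, so each orbit contains only finitely many of the bases $\varphi_k\bm\gamma$. Thus there are infinitely many orbits.

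For $F\oplus g$, tensor each $\varphi_k\bm\gamma$ with a distinguished basis of $g$, and argue in the same way with the sublattices $\varphi_k(N)\otimes M(g)$.
\end{proof}

\begin{remark}
In a finite reflection group, every reduced reflection factorization of a quasi-Coxeter element generates the whole group \cite[Prop.~3.10]{DLM}. The basis $\bm\gamma$ shows that a member of $\Fact(f)$ need not generate $\Gamma(f)$. Its reflections preserve $N$, whereas $\Gamma(F)$ acts transitively on $\Delta(F)$ \cite{Ebe19}.
\end{remark}

\section{Further remarks}\label{sec:remarks}

Two natural problems are not settled by our results.

\subsection{The remaining singularities}

Theorem~\ref{thm:main} answers Question~\ref{q:brieskorn}, but it does not classify the singularities for which the equality holds. The first undecided cases are Arnold's fourteen exceptional unimodal families. Others are $z_1^3+z_2^{10}$, $z_1^5+z_2^5$, and the sum of four cubes.

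\begin{question}
Does $\Dist(f)=\Fact(f)$ hold for the exceptional unimodal singularities? Does it hold for any singularity of modality at least two?
\end{question}

\subsection{A corrected description of distinguished bases}

A distinguished basis is triangular, its reflections generate the monodromy group, and its spin is a fixed one of the two points above the Seifert form. The infinite family in Theorem~\ref{thm:cubes}(ii) violates the second condition. The bases in Theorem~\ref{thm:cubes}(i) violate only the third.

\begin{question}
Suppose that $\bd\in\Tri(f)$ has the same spin as the distinguished bases and that its reflections generate $\Gamma(f)$. Must $\bd$ be distinguished?
\end{question}

\end{document}
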